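\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks \numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\half}{\tfrac12}
\newcommand{\p}{\partial}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\gb}{\bar g}
\newcommand{\cb}{\bar c}
\newcommand{\fb}{\bar f}
\newcommand{\Db}{\bar D}
\newcommand{\Rb}{\bar R}
\newcommand{\Xb}{\bar X}
\newcommand{\go}{\mathfrak g}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\intb}{\int\! d^dx\sqrt{\gb}\;}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bfseries Exact ghost wave-function renormalization in\\[1.2ex]
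Asymptotically Safe Quantum Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip\hrule\bigskip
\centerline{\bfseries Abstract}\medskip
\noindent
We determine the wave-function renormalization of the gravitational ghosts without truncating the flow equation. In the sharp harmonic gauge, with the densitized inverse metric as quantum field, the Faddeev-Popov action does not run. This holds for every background, cutoff shape and gravitational action, and extends a flat-space observation of Stelle. At an interacting fixed point the anomalous dimensions of the ghost and of the metric fluctuation are therefore exactly $\eta_c^*=0$ and $\eta_h^*=2-d$. For positive functional measures we also prove two-sided bounds on the full ghost propagator. In this gauge they exclude the $p^{-4}$ decay associated with the conjectured value $\eta_c^*=-2$. Finally, we prove that the resulting Einstein-Hilbert flow has exactly one non-Gaussian fixed point with positive cosmological constant in every dimension $d\ge3$, and that both of its eigendirections are ultraviolet attractive.
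\bigskip\hrule\bigskip

\section{Introduction}

According to the asymptotic safety scenario \cite{Weinberg}, gravity is a quantum field theory whose short-distance behavior is governed by a non-Gaussian fixed point (NGFP) of the renormalization group (RG). Among the basic data of such a fixed point are the anomalous dimensions of the fields. They feed back into all $\beta$-functions, and they are often used to argue that space-time has a reduced effective dimension at short distances.

Most of what is known about them comes from the flow equation for the effective average action $\Gamma_k$ \cite{Wetterich,Reuter},
\be\label{FRGE}
\p_t\Gamma_k=\half\,{\rm STr}\Big[\big(\Gamma_k^{(2)}+\cR_k\big)^{-1}\p_t\cR_k\Big]\,,\qquad t=\ln k\,,
\ee
where $\Gamma_k^{(2)}$ is the Hessian and $\cR_k$ an infrared (IR) cutoff built from a background metric. The equation is normally projected onto a truncation, and the error of this step is hard to control.

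The running ghost wave-function renormalization $Z_k^c$ was first included by Groh and Saueressig \cite{GS} and by Eichhorn and Gies \cite{EG}. In the Einstein-Hilbert truncation, with a linear split of the metric and a Feynman-type gauge, ref.\ \cite{GS} found an NGFP numerically for $3\le d\le25$. In $d=4$ the anomalous dimension $\eta_c=-\p_t\ln Z_k^c$ came out as $\eta_c^*\approx-1.8$. On the grounds of dimensional reduction it was suggested that the full theory has $\eta_c^*=-2$ and a ghost propagator proportional to $p^{-4}$. Other studies treated ghost-curvature couplings \cite{EGS} and showed that ghost self-interactions are induced \cite{Eichhorn}. The most detailed computations resolve the momentum and gauge dependence of the transverse and longitudinal ghost propagators \cite{KS}, recently in analytic form \cite{Knorr}. All of these results depend on a truncation.

In Yang-Mills theory such computations are anchored by Taylor's non-renormalization theorem \cite{Taylor}, which implies an exact relation between gluon and ghost scaling exponents \cite{SHA}. Here we establish the corresponding statements for \eqref{FRGE}. Our starting point is due to Stelle \cite{Stelle} (see also \cite{MO}). In proving the renormalizability of quadratic gravity around flat space, he used Goldberg's variable $\sqrt g g^{\mu\nu}$ \cite{Goldberg} in the Landau gauge, and observed that each external ghost leg of a one-particle irreducible graph then carries two powers of its momentum. The large global symmetry of this gauge on flat space was found by Nakanishi \cite{NO}, and the mechanism resembles the non-renormalization of Galileons \cite{LPR}. For a related Landau gauge, Pottel and Sibold proved that the fields of quadratic gravity have no anomalous dimension in flat-space perturbation theory \cite{PS}.

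We obtain four results.
\begin{enumerate}
\item Stelle's factorization extends to arbitrary curved backgrounds, where in general no global symmetry enforces it, and it is preserved by the untruncated flow. No ghost coupling with fewer than four derivatives runs.
\item Consequently $\eta_c^*=0$ and $\eta_h^*=2-d$ at any fixed point of this flow at which the ghosts couple to gravity. Here $\eta_h$ belongs to the fluctuation field itself, and no single-metric approximation is made.
\item For positive measures, the full ghost two-point function obeys upper and lower bounds which involve no expansion. They hold at all momenta and for every parametrization of the metric.
\item In the Einstein-Hilbert truncation, existence, uniqueness and ultraviolet (UV) attractivity of the NGFP with positive cosmological constant are proved for all real $d\ge3$.
\end{enumerate}
Ghost anomalous dimensions are gauge dependent, and we do not compute the exact value in the gauge of \cite{GS}. Our results do show that $\eta_c^*=-2$ is not a general property of asymptotically safe gravity.

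Section \ref{s2} derives the exact flow of the ghost sector. Its consequences for fixed points and propagators are worked out in Section \ref{s3} and discussed in Section \ref{s4}. Appendix \ref{AppA} contains the heat-kernel computation and Appendix \ref{AppB} the estimates for the NGFP.

\section{The ghost sector without truncation}\label{s2}

In this section we identify a subspace of theory space which contains the Faddeev-Popov action and is left invariant by \eqref{FRGE}. Throughout, $d>2$, and the background $\gb$ is either flat space or an arbitrary closed Riemannian manifold. Indices are moved with $\gb$, and our conventions are $\Delta=-\Db^2$ and $[\Db_\mu,\Db_\nu]v^\rho=\Rb^\rho{}_{\sigma\mu\nu}v^\sigma$.

\subsection{Gauge fixing and the ansatz}\label{s21}

We define the fluctuation $h$ and the gauge condition by
\be\label{split}
\go^{\mu\nu}\equiv\frac{\sqrt g}{\sqrt{\gb}}\,g^{\mu\nu}=\gb^{\mu\nu}+h^{\mu\nu}\,,\qquad
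F^\rho\equiv\Db_\mu h^{\mu\rho}=0\,.
\ee
To first order in $g-\gb$ this is the harmonic condition used in \cite{GS}. We impose it sharply. This is the Landau limit, which is a fixed point of the running gauge parameters \cite{LP,KS}. The condition is linear in $h$, so the quantum field and its expectation value both lie in the vector space $\cV$ of divergence-free symmetric tensors. The Hessian and the cutoff in \eqref{FRGE} are restricted to $\cV$. The Jacobian of the constraint depends on $\gb$ only and plays no role before Section \ref{s33}.

To find the Faddeev-Popov operator, note that $\sqrt g g^{\mu\nu}$ is parallel for the connection $\Gamma$ of $g$. Hence
\be\label{tension}
\sqrt{\gb}\,F^\rho=-\sqrt g\,g^{\mu\nu}\big(\Gamma^\rho_{\mu\nu}-\bar\Gamma^\rho_{\mu\nu}\big)\,,
\ee
and $F=0$ says that the identity is a harmonic map from $g$ to $\gb$ \cite{ES}. Denote the Lie derivative of the background connection by
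\be\label{Kdef}
(\cK v)^\rho{}_{\mu\nu}\equiv\cL_v\bar\Gamma^\rho_{\mu\nu}=\Db_\mu\Db_\nu v^\rho+\Rb^\rho{}_{\nu\sigma\mu}v^\sigma\,.
\ee
If both $g$ and $\bar\Gamma$ are dragged along $v$, the vector density \eqref{tension} changes by its Lie derivative. Subtracting the contribution of $\bar\Gamma$ leaves the variation at fixed background,
\be
\delta_v\big(\sqrt{\gb}F^\rho\big)=\cL_v\big(\sqrt{\gb}F^\rho\big)-\sqrt{\gb}\,\go^{\mu\nu}(\cK v)^\rho{}_{\mu\nu}\,.
\ee
The first term vanishes for $h\in\cV$. The ghost action is therefore
\be\label{Sgh}
S_{\rm gh}=\intb\cb_\rho\,(\cM[\go]\,c)^\rho\,,\qquad
(\cM[\go]\,v)^\rho=-\go^{\mu\nu}(\cK v)^\rho{}_{\mu\nu}\,.
\ee
At $h=0$ we recover the usual operator $\delta^\rho_\sigma\Delta-\Rb^\rho{}_\sigma$.

We now consider all actions of the form
\be\label{ansatz}
\Gamma_k=Z_k^c\,S_{\rm gh}[h,c,\cb]+U_k[h,\psi,X,\Xb]\Big|_{X=\cK c,\;\Xb=\cK\cb}\,.
\ee
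Here $\psi$ stands for any matter fields. The functional $U_k$ is an arbitrary formal power series of ghost number zero in $h$, $\psi$ and two anticommuting tensor fields $X,\Xb$. It may depend on $\gb$ and $h$ separately.

The only condition on $U_k$ is that it be \emph{regular}: its vertices contain no inverse powers of momenta or of the background curvature. On flat space this means that every vertex, with its momentum $\delta$-function removed, is bounded by a polynomial in the momenta.\footnote{We do not require analyticity. As in any Landau gauge, the projector onto $\cV$ is bounded but not smooth at zero momentum.} On a curved background it refers, as in heat-kernel computations, to the expansion about flat space in covariant derivatives and curvatures. A curvature counts as two derivatives. Every ghost term of a regular $U_k$ then contains at least four derivatives. Thus the decomposition \eqref{ansatz} is unique, and $Z_k^c$ is the coefficient of $\cb_\mu\Delta c^\mu$, as in \cite{GS}.

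On the cutoff we make the usual assumptions. It is independent of the fluctuation fields and conserves ghost number, $\p_t\cR_k$ decays faster than any power at large momentum, and the regulated propagators are bounded for $k>0$.

\subsection{The quadratic form and the Hessian}\label{s22}

Let $\gamma\in\cV$, and let $u,v$ be vector fields. Since $\gamma$ has no divergence, one integration by parts gives
\be\label{form}
\intb\gamma^{\mu\nu}u_\rho(\cK v)^\rho{}_{\mu\nu}
=-\intb\gamma^{\mu\nu}\Big(\Db_\mu u_\rho\,\Db_\nu v^\rho-\Rb_{\rho\nu\sigma\mu}u^\rho v^\sigma\Big)\,.
\ee
The right-hand side is symmetric in $u$ and $v$, because $\gamma$ is symmetric and $\Rb_{\rho\nu\sigma\mu}=\Rb_{\sigma\mu\rho\nu}$. On every background we therefore have
\be\label{sym}
\intb\gamma^{\mu\nu}u_\rho(\cK v)^\rho{}_{\mu\nu}=\intb\gamma^{\mu\nu}(\cK u)^\rho{}_{\mu\nu}\,v_\rho\,.
\ee
The order of $u$ and $v$ is the same on both sides, so \eqref{sym} also holds for anticommuting fields. Taking $\gamma=\go$ shows that $\cM[\go]$ is a symmetric operator.

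Now shift the fields $\Phi=(h,\psi,c,\cb)$ by $\chi=(\gamma,\xi,f,\fb)$, with $\gamma\in\cV$. The action \eqref{Sgh} is cubic in the fields, so
\be\label{expand}
S_{\rm gh}[\Phi+\chi]=S_{\rm gh}[\Phi]+(\text{terms linear in }\chi)+S_2+S_3\,,
\ee
with
\be\label{S2}
\begin{split}
S_2&=\intb\Big\{\fb_\rho(\cM[\go]f)^\rho-\gamma^{\mu\nu}\big(\fb_\rho X^\rho{}_{\mu\nu}+\Xb^\rho{}_{\mu\nu}f_\rho\big)\Big\}\,,\\
S_3&=-\intb\gamma^{\mu\nu}\fb_\rho(\cK f)^\rho{}_{\mu\nu}\,.
\end{split}
\ee
Here $X=\cK c$ and $\Xb=\cK\cb$, and we used \eqref{sym} in the last term of $S_2$. The part of the full action \eqref{ansatz} quadratic in $\chi$ is then
\be\label{quad}
\Gamma_k^{\rm quad}=Z_k^c\,S_2+\half\,\frac{d^2}{ds^2}\,
U_k\big[h+s\gamma,\;\psi+s\xi,\;X+s\cK f,\;\Xb+s\cK\fb\,\big]\Big|_{s=0}\,.
\ee
The fields $c$ and $\cb$ occur in \eqref{quad} only through $X$ and $\Xb$. In particular, \eqref{quad} defines a Hessian for arbitrary tensors $X,\Xb$, and no inverse of $\cK$ is needed to do so.

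\subsection{The exact $\beta$-functions}\label{s23}

Inserting this Hessian into the right-hand side of \eqref{FRGE} defines a functional $\cF_k[h,\psi,X,\Xb]$. Each of its vertices is a finite sum of one-loop graphs. They are built from regulated propagators $G$, one insertion of $\p_t\cR_k$, and vertices $V_i$ taken from $S_2$ or $U_k$. On flat space such a graph has the form
\be\label{loop}
\int\!\frac{d^dq}{(2\pi)^d}\;{\rm str}\Big[\p_t\cR_k(q)\,G(q)\,V_1\,G(q+p_1)\,V_2\cdots V_m\,G(q)\Big]\,.
\ee
The propagators are bounded, the vertices are polynomially bounded, and $\p_t\cR_k$ decays rapidly. Hence \eqref{loop} is bounded by a polynomial in the external momenta. On a curved background, \eqref{loop} is the leading term in the expansion of the same graph, and the other terms carry additional derivatives or curvatures. Thus $\cF_k$ is regular.

The right-hand side of the flow equation is therefore again of the form \eqref{ansatz}, and it has no component along $S_{\rm gh}$. This is our main result: \emph{the flow is tangent to the space of actions \eqref{ansatz}, and on this space \eqref{FRGE} is equivalent to}
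\be\label{main}
\boxed{\;\p_tZ_k^c=0\,,\qquad\p_tU_k=\cF_k\;}
\ee
\emph{where the second equation is evaluated at $X=\cK c$, $\Xb=\cK\cb$.} No term has been dropped.

It remains to check that the trajectories defined by the gauge-fixed functional integral lie in this space. Take the bare action $S=S_{\rm gh}+W[h,\psi]$, with any regular $W$ and with a UV regularization that does not depend on $c,\cb$. After a shift of the integration variable, the Legendre transform which defines $\Gamma_k$ reads
\be
\Gamma_k[\Phi]=\mathop{\rm ext}_j\Big\{-\ln\int\! d\chi\;e^{-S[\Phi+\chi]-\frac12\chi\cR_k\chi+j\cdot\chi}\Big\}\,.
\ee
We insert \eqref{expand} and absorb the linear terms into $j$, which does not change the stationary value. This gives \eqref{ansatz} with $Z_k^c=1$ and
\be\label{Uint}
U_k[h,\psi,X,\Xb]=\mathop{\rm ext}_j\Big\{-\ln\int\! d\chi\;
e^{-W[h+\gamma,\psi+\xi]-S_2-S_3-\frac12\chi\cR_k\chi+j\cdot\chi}\Big\}\,.
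\ee
In this exact formula $X$ and $\Xb$ are sources for the local operators $\gamma\fb$ and $\gamma f$. The functional \eqref{Uint} is regular to all orders of the loop expansion, because all propagators are bounded. Beyond that expansion, regularity is the standard assumption that the IR cutoff keeps vertex functions with local insertions finite at zero momentum. For the ghost two-point function, Section \ref{s32} gives an explicit estimate in its place.

Three consequences of \eqref{main} are worth recording.

First, the entire ghost sector with at most two derivatives is frozen. The ghost-graviton vertex keeps its classical value at this order. The flow generates no ghost mass, no longitudinal kinetic term, no correction to $\Rb\,\cb_\mu c^\mu$ or $\Rb_{\mu\nu}\cb^\mu c^\nu$, and no two-derivative ghost vertex with several gravitons.

Second, an induced monomial with $2n$ ghosts has at least $4n$ derivatives. With $h$ dimensionless, its coupling has mass dimension at most
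\be\label{dim}
d-n(d-2)-4n\le-2\,.
\ee
The four-derivative four-ghost interaction found in \cite{Eichhorn} for the linear split is thus absent. No ghost coupling in $U_k$ is relevant or marginal by power counting.

Third, the argument applies equally to massless minimally coupled scalars. For $h\in\cV$ their action is $-\half\int\sqrt{\gb}\,\phi\,\go^{\mu\nu}\Db_\mu\Db_\nu\phi$, and \eqref{sym} holds with $\cK\phi=\Db_\mu\Db_\nu\phi$. The flow therefore preserves the actions in which all other dependence on $\phi$ is through $\Db_\mu\Db_\nu\phi$. For these $\eta_\phi=0$, and the vertex $(\p\phi)^4$, which gravity induces in other gauges \cite{Eichhorn2}, is never generated.

\section{Properties of the flow equation}\label{s3}

We first use \eqref{main} to determine the anomalous dimensions at a fixed point. We then turn to the ghost propagator at finite momentum, and finally to the NGFP of the Einstein-Hilbert truncation.

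\subsection{Anomalous dimensions at a fixed point}\label{s31}

Take a flat background and expand about $h=0$. Let $Z_k^h>0$ be the wave-function renormalization of $h$, for instance the coefficient of $p^2$ in its transverse-traceless two-point function, and set $\eta_h=-\p_t\ln Z_k^h$. Fixed points are defined in terms of the dimensionless variables
\be
\tilde x=kx\,,\qquad\tilde h=\big(Z_k^hk^{2-d}\big)^{1/2}h\,,\qquad\tilde c=\big(Z_k^ck^{2-d}\big)^{1/2}c\,,
\ee
and likewise for $\cb$. By \eqref{ansatz}, the complete two-derivative part of the ghost action is
\be
\int\! d^d\tilde x\,\big(\delta^{\mu\nu}+\sqrt{g_c}\,\tilde h^{\mu\nu}\big)\,
\tilde\p_\mu\tilde{\cb}_\rho\,\tilde\p_\nu\tilde c^\rho\,,\qquad g_c=\frac{k^{d-2}}{Z_k^h}\,.
\ee
Up to normalization, $g_c$ is the dimensionless Newton coupling read off from the ghost-graviton vertex. It is fixed by the graviton two-point function alone, and it obeys the exact equation
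\be\label{gc}
\p_tg_c=(d-2+\eta_h)\,g_c\,.
\ee

Suppose that a trajectory of \eqref{main} approaches a fixed point as $k\to\infty$, so that $\eta_h$ and the dimensionless couplings have finite limits. If $\eta_h^*>2-d$, then $g_c$ diverges by \eqref{gc}, which is a contradiction. If $\eta_h^*<2-d$, then $g_c\to0$. We conclude that \emph{every UV fixed point reached by \eqref{main} has $\eta_c^*=0$ and $\eta_h^*\le2-d$. If it is interacting, in the sense that $g_c^*\neq0$, then}
\be\label{sumrule}
\boxed{\;\eta_c^*=0\,,\qquad\eta_h^*=2-d\;}
\ee

The relation $\eta_N^*=2-d$ for the background Newton constant follows from dimensional analysis. Transferring it to the fluctuation field is usually an approximation, and vertex expansions with the linear split find instead a positive $\eta_h^*$ of order one in $d=4$ \cite{PR,BDPR}. There is no conflict, since the ghost vertex is renormalized in those settings. For the variables \eqref{split} such a value is impossible.

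\subsection{The ghost propagator at finite momentum}\label{s32}

The coupling $Z_k^c$ describes small momenta, and by itself it need not determine the decay of the propagator at large momenta \cite{KS}. We therefore estimate the full two-point function. The method is the variational one behind the Voigt-Reuss bounds of homogenization theory \cite{JKO}.

Let the background be closed, and integrate out the ghosts of the bare action \eqref{Sgh} with cutoff $R_k(\Delta)\ge0$. Write $\av{\cdot}$ for the remaining average over smooth, positive definite, divergence-free $\go$. Its weight contains the gravitational action, the ghost determinant, and the source and cutoff of the metric. It does not matter to which function of the metric these last two are coupled. The ghost block $\Gamma_{\cb c}$ of the Hessian is given by
\be\label{Odef}
\Gamma_{\cb c}+R_k=\av{\cO^{-1}}^{-1}\,,\qquad\cO=\cM[\go]+R_k(\Delta)\,.
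\ee

We assume that $\av{\cdot}$ is a probability measure, that the averages below exist, and that $\cO$ is strictly positive. By \eqref{form}, $\cM[\go]\ge0$ whenever $\gb$ has non-positive sectional curvature, and its zero modes are then parallel vector fields. On such backgrounds, which include the flat torus, $\cO>0$ holds automatically once $R_k(0)>0$.

For a smooth vector field $v$, the quadratic form of \eqref{Odef} is
\be
\big(v,(\Gamma_{\cb c}+R_k)v\big)=\sup_j\;\big\langle\,2(j,v)-(j,\cO^{-1}j)\,\big\rangle\,,
\ee
where $(\cdot,\cdot)$ is the $L^2$ product of $\gb$. For each metric, $2(j,v)-(j,\cO^{-1}j)\le(v,\cO v)$. The supremum is therefore at most $(v,\av{\cO}v)$.

For a lower bound, put $\gamma=\go-\av{\go}$ and choose $j=\av{\cO}v$. Then $j=\cO v+r$, where $r^\rho=\gamma^{\mu\nu}(\cK v)^\rho{}_{\mu\nu}$ has mean zero. Since $\cO$ is symmetric,
\be
\av{(j,\cO^{-1}j)}=(v,\av{\cO}v)+\av{(r,\cO^{-1}r)}\,.
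\ee
The supremum is thus at least $(v,\av{\cO}v)-\av{(r,\cO^{-1}r)}$. As $\cM$ is linear in $\go$, we arrive at
\be\label{bound}
\boxed{\;0\le\big(v,\big[\cM[\av{\go}]-\Gamma_{\cb c}\big]v\big)\le
\Big\langle\|\cO^{-1}\|\intb\big|\gamma^{\mu\nu}(\cK v)_{\mu\nu}\big|^2\Big\rangle\;}
\ee
This is a quantitative form of \eqref{ansatz}, valid on curved backgrounds and for any mean field. The quantum correction has a definite sign and is controlled by $\cK v$.

Now specialize to a flat torus and a translation invariant measure with $\av{\go^{\mu\nu}}=\zeta_k\delta^{\mu\nu}$. The operator $\cO$ acts in the same way on each component of the ghost. Hence $\Gamma_{\cb c}=Z_k(p)\,p^2$ times the unit matrix, and the transverse and longitudinal propagators coincide. Let $\hat p=p/|p|$, and let an overline denote the volume average. Applied to a normalized plane wave $e_p$, the estimate \eqref{bound} gives
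\be\label{smallp}
0\le\zeta_k-Z_k(p)\le p^2\,\Big\langle\|\cO^{-1}\|\;\overline{(\gamma^{\mu\nu}\hat p_\mu\hat p_\nu)^2}\Big\rangle\,.
\ee
If the average on the right stays bounded as the volume grows, the limit $p\to0$ yields
\be\label{zeta}
Z_k^c=\zeta_k\,.
\ee
This is the case, for example, if $\gamma$ has bounded variance, $\go\ge\epsilon\delta$ for some $0<\epsilon\le1$, and $z+R_k(z)\ge k^2$, because then $\|\cO^{-1}\|\le(\epsilon k^2)^{-1}$. So in the sharp harmonic gauge $Z_k^c$ is a one-point function for every parametrization, including the linear split. For \eqref{split} at $h=0$ we have $\zeta_k=1$ and recover \eqref{main}.

There is also a lower bound which does not deteriorate at large $p$. Set
\be
\varphi=\cO^{-1}e_p\,,\qquad I=(e_p,\varphi)=(\varphi,\cO\varphi)\,,\qquad
w=\overline{(\go^{-1})_{\mu\nu}\hat p^\mu\hat p^\nu}\,.
\ee
Since $I$ is the Fourier coefficient of $\varphi$ at $p$, we have $(\varphi,R_k\varphi)\ge R_k(p^2)I^2$. The Cauchy-Schwarz inequality gives
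\be
p^2I^2=\big|(e_p,\hat p^\mu\p_\mu\varphi)\big|^2\le w\int\! d^dx\;\go^{\mu\nu}\p_\mu\varphi^*\p_\nu\varphi\,.
\ee
Together these imply $I\ge(p^2/w+R_k)I^2$, that is, $I\le(p^2/w+R_k)^{-1}$. The last expression is concave in $w$, so Jensen's inequality applies. Combined with the first inequality in \eqref{smallp}, this shows that \emph{the full propagator $G_c(p)=\av{I}$ satisfies}
\be\label{twosided}
\boxed{\;\frac1{\zeta_k\,p^2+R_k(p^2)}\;\le\;G_c(p)\;\le\;\frac1{p^2/\av{w}+R_k(p^2)}\;}
\ee
\emph{at all momenta.} The volume and the UV regularization enter the left inequality only through $\zeta_k$. At $k=0$ the normalized propagator $\zeta G_c$ is therefore at least $1/p^2$, and this survives any limit in which it converges. It cannot decay like $p^{-4}$.

The Einstein-Hilbert action does not define a positive measure, because of the conformal factor. In that truncation the momentum dependence can be found directly. On flat space $\gamma\in\cV$ is transverse to its momentum $q$. Let $\theta_{\mu\nu}=\delta_{\mu\nu}-q_\mu q_\nu/q^2$. By \eqref{EHquad} below, the graviton Hessian and cutoff are scalar functions of $q^2$ times ${\bf 1}-\theta\otimes\theta/(d-2)$. Since $\tr\,\theta=d-1$, the inverse of this matrix on $\cV$ is
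\be
T^{\mu\nu\rho\sigma}=\half\big(\theta^{\mu\rho}\theta^{\nu\sigma}+\theta^{\mu\sigma}\theta^{\nu\rho}\big)-\theta^{\mu\nu}\theta^{\rho\sigma}\,.
\ee
The flow of the ghost two-point function has no tadpole, as \eqref{Sgh} is linear in $h$. In the remaining graphs the graviton line, with or without the cutoff insertion, is proportional to $T$. By \eqref{S2}, all four of its indices are contracted with the external momentum, and
\be\label{zero}
p_\mu p_\nu\,T^{\mu\nu\rho\sigma}\,p_\rho p_\sigma=(p\theta p)^2-(p\theta p)^2=0\,.
\ee
With Einstein-Hilbert propagators and the classical vertex, the flow of $Z_k(p)$ thus vanishes for all $p$, $d$ and $\Lambda_k$. An analogous cancellation for a massless scalar in $d=4$ was observed in \cite{MPR}.

\subsection{The NGFP in all dimensions $d\ge3$}\label{s33}

Finally we show that the NGFP is present in the gauge \eqref{split}. As in \cite{GS}, we now truncate $U_k$ to $(16\pi G_k)^{-1}\int\sqrt g\,(2\Lambda_k-R)$, evaluate the flow at $h=0$ on a sphere, and use the optimized cutoff \cite{Litimopt}. With $g=G_kk^{d-2}$ and $\lambda=\Lambda_k/k^2$, convenient variables are
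\be\label{vars}
u=\frac{16\pi\,g}{(4\pi)^{d/2}\,\Gamma(d/2+1)}\,,\qquad x=\frac{4\lambda}{d-2}\,,\qquad y=\frac1{1-x}\,.
\ee
The regulated graviton propagator has its pole at $x=1$. Using $\eta_c=0$, the computation in Appendix \ref{AppA} gives
\be\label{beta}
\begin{split}
\p_tu&=(d-2+\eta_N)\,u\,,\\
\p_tx&=(\eta_N-2)\,x+\frac{2u}{d-2}\left[\frac{d(d-1)}2\Big(1-\frac{\eta_N}{d+2}\Big)y-d\right].
\end{split}
\ee
The anomalous dimension $\eta_N=\p_t\ln G_k$ is
\be\label{etaN}
\eta_N=-\frac{uB_1}{1-uB_2}\,,\qquad B_1=d\,y^2-b\,y+a_0\,,\qquad B_2=\frac{d\,y^2}{d+2}-\frac{b\,y}d\,,
\ee
where $b=d(d-4)(d+3)/24$ and $a_0=1+d^2/12$.

A fixed point with $u\neq0$ has $\eta_N=2-d$. Equations \eqref{etaN} and \eqref{beta} then become
\be\label{FP}
u\,A(y)=d-2\,,\qquad x\,A(y)=\ell y-2\,,
\ee
with $A=B_1+(d-2)B_2=a_2y^2-a_1y+a_0$ and
\be\label{coeffs}
a_2=\frac{2d^2}{d+2}\,,\qquad a_1=\frac{(d-1)(d-4)(d+3)}{12}\,,\qquad\ell=\frac{2d(d-1)}{d+2}\,.
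\ee
Fixed points with $0<x<1$ therefore correspond to the roots $y>1$ of the cubic
\be\label{cubic}
P(y)=(y-1)\,A(y)-y\,(\ell y-2)\,.
\ee
Appendix \ref{AppB} analyzes this cubic and the linearized flow, with the following outcome. \emph{For every real $d\ge3$, the flow \eqref{beta} has exactly one fixed point with $g\ne0$ and $0<\lambda<(d-2)/4$. It has $g^*>0$ and $1-u^*B_2>0$, and both of its stability coefficients have positive real part.}

In $d=4$ the fixed point equation is $16y^3-28y^2+13y-7=0$, with root $y^*\approx1.392$, and
\be
\lambda^*=\frac{y^*-1}{2y^*}\,,\qquad g^*=\frac{12\pi}{16y^{*2}+7}\,.
\ee
The stability matrix \eqref{B} has trace $-4.42$ and determinant $10.33$. Table \ref{tab} compares the resulting values with those of \cite{GS}. The product $g^*\lambda^*$ and the stability coefficients are similar, although the ghost anomalous dimensions are very different.

\begin{table}[h]
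\centering
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
 & $\lambda^*$ & $g^*$ & $g^*\lambda^*$ & $\eta_c^*$ & Re\,$\theta$ & Im\,$\theta$\\\hline
gauge \eqref{split} & $0.141$ & $0.992$ & $0.140$ & $0$ (exact) & $2.21$ & $2.33$\\
ref.\ \cite{GS} & $0.135$ & $0.859$ & $0.116$ & $-1.774$ & $1.935$ & $2.012$\\\hline
\end{tabular}
\caption{The four-dimensional NGFP for the optimized cutoff. The first line evaluates the closed formulas of the text.}\label{tab}
\end{table}

For classical ghosts and other gauges, Einstein-Hilbert fixed points in general dimension were studied in \cite{Litim,FL}, partly in closed form. There $\eta_c=0$ is an additional approximation, whereas here it solves the flow equation for $Z_k^c$.

\section{Discussion and Conclusions}\label{s4}

We have shown that in the gauge and parametrization \eqref{split} all quantum corrections depend on the ghosts through the Lie derivative of the background connection. The Faddeev-Popov action does not run, and an interacting fixed point has $\eta_c^*=0$ and $\eta_h^*=2-d$. These statements involve no truncation. They use only the usual IR regularity of $\Gamma_k$. The bounds \eqref{bound} and \eqref{twosided} do not assume this regularity, but they require a positive measure. The existence of the NGFP has been proved only within the Einstein-Hilbert truncation, and it remains open in the full theory.

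The dimensional reduction argument of \cite{GS} assigns the anomalous dimension $-2$ to both the graviton and the ghost in $d=4$, without reference to a gauge. In the gauge \eqref{split} this assignment is exact for the graviton and false for the ghost. The reason is that the harmonic condition makes the coordinates on a flat background solutions of the ghost equation for every metric. A slowly varying ghost then responds only to the mean value of $\go^{\mu\nu}$, as \eqref{zeta} shows, and this mean value is the argument of $\Gamma_k$.

The results may also be useful for larger truncations. By \eqref{dim}, the ghost operators most likely to become relevant, whose interpretation was raised as a problem in \cite{Eichhorn}, are not induced. By \eqref{gc}, one of the Newton couplings of the vertex expansion is known as soon as the graviton propagator is. A vertex expansion in the variables \eqref{split} can thus be tested against the exact values \eqref{sumrule}.

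\appendix
\section{Heat-kernel evaluation of the Einstein-Hilbert flow}\label{AppA}

In this appendix we derive \eqref{beta} and \eqref{etaN}. The background is a round sphere. Hessians for general densitized parametrizations are discussed in \cite{OPP}, and we derive the case we need.

\subsection{The gravitational Hessian}

Write $g=\gb+H$, and let $\hat H$ be the traceless part of $H$. If $\Db^\mu(H_{\mu\nu}-\half\gb_{\mu\nu}\tr H)$ vanishes to first order, the terms of first and second order in the Einstein-Hilbert action are \cite{Reuter,GS}
\be\label{lin}
\begin{split}
\frac1{64\pi G_k}\intb\Big\{&4\Big(\Lambda_k-\frac{d-2}{2d}\Rb\Big)\tr H
+\hat H_{\mu\nu}\Big[\Delta-2\Lambda_k+\frac{d^2-3d+4}{d(d-1)}\Rb\Big]\hat H^{\mu\nu}\\
&-\frac{d-2}{2d}\,\tr H\Big[\Delta-2\Lambda_k+\frac{d-4}d\Rb\Big]\tr H\Big\}\,.
\end{split}
\ee
In an orthonormal frame of $\gb$, the inverse of \eqref{split} is $g=\det(1+h)^{1/(d-2)}(1+h)^{-1}$. The terms of first and second order in $h$ satisfy
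\be
H^{(1)}=-h+\frac{\tr\,h}{d-2}\,\gb\,,\qquad\tr H^{(2)}=\frac{d-4}{2(d-2)}\;h\circ h\,,
\ee
where
\be
h\circ h'\equiv h^{\mu\nu}h'_{\mu\nu}-\frac{\tr\,h\;\tr\,h'}{d-2}\,.
\ee
For $h\in\cV$ the tensor $H^{(1)}$ obeys the condition stated above. Moreover, $(\hat H^{(1)})^2-\frac{d-2}{2d}(\tr H^{(1)})^2=h\circ h$. The first term of \eqref{lin} therefore adds $\frac{2(d-4)}{d-2}\Lambda_k-\frac{d-4}d\Rb$ to both square brackets, and we obtain
\be\label{EHquad}
\Gamma_k^{\rm quad}=\frac1{64\pi G_k}\intb h\circ\Big[\Delta_L-\frac{4\Lambda_k}{d-2}\Big]h\,.
\ee
The Lichnerowicz operator $\Delta_L$ equals $\Delta+2\Rb/(d-1)$ on traceless tensors, $\Delta$ on the trace, and $\Delta+\Rb/d$ on vectors. It commutes with the divergence and hence preserves $\cV$.

We define the cutoff by replacing $\Box\equiv\Delta_L-2\Rb/(d-1)$ with $\Box+R_k(\Box)$ in \eqref{EHquad}. On traceless tensors this is the prescription of \cite{GS}. On the trace the argument is shifted, so that the cutoff also preserves $\cV$.

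With the measure defined by the product $\circ$, the constraint $\delta(F)$ contributes the factor $\det({\rm div}\,{\rm div}^\dagger)^{-1/2}$. The adjoint with respect to $\circ$ is $({\rm div}^\dagger v)_{\mu\nu}=-\Db_{(\mu}v_{\nu)}+\half\gb_{\mu\nu}\Db\cdot v$, so that ${\rm div}\,{\rm div}^\dagger=\half(\Delta-\Rb/d)$. We regulate this determinant in the same way as the ghost determinant, and it cancels half of the latter. With $\eta_c=0$ the flow equation becomes
\be\label{traces}
\p_t\Gamma_k=\half\Tr_\cV\left[\frac{\p_tR_k-\eta_NR_k}{\Box+R_k+\frac{2\Rb}{d-1}-\frac{4\Lambda_k}{d-2}}\right]
-\half\Tr_1\left[\frac{\p_tR_k}{\Delta+R_k-\Rb/d}\right],
\ee
where $\Tr_1$ runs over vectors.

\subsection{Traces and threshold integrals}

Each symmetric tensor is the sum of an element of $\cV$ and a tensor $\Db_{(\mu}v_{\nu)}$. The trace of a function of $\Delta_L$ over $\cV$ is therefore its trace over symmetric tensors minus its trace over vectors, up to the Killing vectors. These finitely many modes contribute at order $\int\sqrt{\gb}\,\Rb^{d/2}$ and can be dropped for $d>2$.

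For an operator $\Delta+E$ the first heat-kernel coefficient is $\tr(\Rb/6-E)$. For $\Delta_L$ we have $\tr E=(d+2)\Rb$ on symmetric tensors and $\tr E=\Rb$ on vectors. With $n=d(d-1)/2$, the shift from $\Delta_L$ to $\Box$ adds $2n\Rb/(d-1)=d\Rb$. Hence
\be
\begin{split}
\Tr_\cV\,e^{-s\Box}&=(4\pi s)^{-d/2}\intb\Big[n+\Big(\frac n6-1\Big)s\Rb+\dots\Big]\,,\\
\Tr_1\,e^{-s\Delta}&=(4\pi s)^{-d/2}\intb\Big[d+\frac d6\,s\Rb+\dots\Big]\,.
\end{split}
\ee
For a general function $W$, the power $s^{-m}$ is replaced by $Q_m[W]=\Gamma(m)^{-1}\int_0^\infty dz\,z^{m-1}W(z)$. The optimized cutoff $R_k(z)=(k^2-z)\Theta(k^2-z)$ gives
\be
Q_m\left[\frac{\p_tR_k-\eta R_k}{(z+R_k-xk^2)^j}\right]
=\frac{2k^{2(m+1-j)}}{\Gamma(m+1)}\Big(1-\frac{\eta}{2m+2}\Big)\,y^j\,.
\ee
Comparing the coefficients of $\int\sqrt{\gb}$ and $\int\sqrt{\gb}\,\Rb$ in \eqref{traces}, we find
\be
\begin{split}
\p_t\lambda&=(\eta_N-2)\lambda+\frac u2\Big[n\Big(1-\frac{\eta_N}{d+2}\Big)y-d\Big]\,,\\
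\eta_N&=u\Big[\frac d2\Big(\frac n6-1\Big)\Big(1-\frac{\eta_N}d\Big)y-d\Big(1-\frac{\eta_N}{d+2}\Big)y^2-\frac{d^2}{12}-1\Big]\,.
\end{split}
\ee
Since $\frac d2(\frac n6-1)=b$, these equations are equivalent to \eqref{beta} and \eqref{etaN}.

\section{Estimates determining the fixed point}\label{AppB}

Here we prove the statement of Section \ref{s33}. Throughout, $d\ge3$, so that $a_2>\ell>2$. We use two elementary bounds:
\be\label{elem}
a_1<a_2\quad(d\le6)\,,\qquad\qquad\tfrac56\,a_1-2>a_0\quad(d\ge6)\,.
\ee
The first follows from $a_1\le\frac32(d-1)$ and $d^2-3d+6>0$. The second follows from $a_1\ge\frac16(d-1)(d+3)$ and $2d^2+10d-123>0$.

\subsection{Existence and uniqueness}

Expanding \eqref{cubic} about $y=1$ gives
\be
P(1+z)=a_2z^3+(2a_2-\ell-a_1)\,z^2+\Big(a_0-a_1-\frac{2(d^2-3d-2)}{d+2}\Big)z-(\ell-2)\,.
\ee
By \eqref{elem}, the coefficient of $z^2$ is positive for $d\le6$, and the coefficient of $z$ is negative for $d\ge6$. In both cases the coefficients change sign exactly once. By Descartes' rule there is exactly one root $y^*>1$. It is simple, so $P'(y^*)>0$.

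From now on all quantities are evaluated at this root. By \eqref{FP},
\be\label{Alow}
A=y\Big(\ell+\frac{\ell-2}{y-1}\Big)>\ell y\,,
\ee
and thus $u^*>0$. Comparing coefficients gives the identity
\be\label{B1id}
\frac{2(d-1)}d\,B_1=A+\frac{2(d-2)}{d+2}\,y^2+\frac{d-2}d\,a_0\,.
\ee
It shows that $B_1>0$, and hence $1-uB_2=B_1/A>0$.

We also need $y^*>y_0\equiv a_1/a_2$. This is clear if $y_0\le1$. Otherwise $d>6$ by \eqref{elem}, and we have $A(y_0)=a_0$ and $\ell y_0-2=\frac{d-1}da_1-2>a_0$. Then $P(y_0)<0$, which proves the claim. It follows that
\be\label{Aprime}
A>a_0\,,\qquad yA'=A-a_0+a_2y^2>a_2y^2\,.
\ee

\subsection{The stability matrix}

Define
\be
\rho=\frac{(d-2)A}{B_1}\,,\qquad\tau=\frac{y^2A'}A\,,\qquad\Omega=\frac{\ell y^2}A\,,\qquad\sigma=\frac{\ell y-4}{2A}\,.
\ee
The first three of these are positive. Linearizing \eqref{etaN} gives $\delta\eta_N=-\rho\,(\delta\ln u+\tau\,\delta x)$. By \eqref{FP}, the partial derivatives of $\p_tx$ with respect to $\eta_N$, $\ln u$ and $x$ are $\sigma$, $xd$ and $d(\Omega-1)$. In the coordinates $(\ln u,x)$ the stability matrix is therefore
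\be\label{B}
{\bf B}=\begin{pmatrix}-\rho&-\rho\tau\\ xd-\sigma\rho&\;d(\Omega-1)-\sigma\rho\tau\end{pmatrix}.
\ee
The stability coefficients $\theta$ are the eigenvalues of $-{\bf B}$. Differentiating $P/y=xA-(\ell y-2)$ with respect to $x$ gives $yP'=A(1-\Omega+x\tau)$ at the root. Hence
\be
\det{\bf B}=\rho\,d\,(1-\Omega+x\tau)=\frac{d(d-2)\,yP'}{B_1}>0\,.
\ee
It remains to show that
\be
\tr\,{\bf B}=d(\Omega-1)-\rho(1+\sigma\tau)<0\,.
\ee

First, $1+\sigma\tau>0$. For $d\ge4$ we have $\ell\ge4$, so $\sigma>0$. For $3\le d<4$ we have $a_1<0$, so $\tau<2y$ and $A>a_2y^2$. Together with $\sigma>-1/A$ this gives $\sigma\tau>-2/a_2>-1$. The trace is thus negative whenever $\Omega\le1$.

Second, $\Omega<1$ for $d\le5$. To see this, consider
\be
A-\ell y^2=\frac{2d}{d+2}\,y^2-a_1y+a_0\,.
\ee
For $d\le4$ it is positive because $a_1\le0$. For $4\le d\le5$ its discriminant is at most $\frac{64}9-\frac{112}9<0$.

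Finally, let $d>5$ and $\Omega>1$. We have $\sigma\tau=(\Omega/2-2y/A)\,yA'/A$, where the first factor is positive. Using \eqref{Aprime}, \eqref{Alow} and $a_2/\ell=d/(d-1)$, we obtain
\be
\sigma\tau>\frac{d\,\Omega^2}{2(d-1)}-\frac{(d+2)\,\Omega}{(d-1)^2}\,.
\ee
From \eqref{B1id} and $a_0<A$ we obtain
\be
\frac{B_1}A<1+\frac{(d-2)\,\Omega}{2(d-1)^2}\,.
\ee
Inserting both bounds into the trace yields
\be
-\frac{B_1}A\,\tr\,{\bf B}>\frac{d(d-2)^2}{2(d-1)^2}\,\Omega^2-\Big[d+\frac{(d-2)(d+4)}{2(d-1)^2}\Big]\Omega+2(d-1)\,.
\ee
The square bracket is smaller than $d+1$, since $d^2-6d+10>0$. The discriminant of this quadratic polynomial in $\Omega$ is therefore smaller than
\be
(d+1)^2-\frac{4d(d-2)^2}{d-1}<(d+1)^2-(2d-4)^2<0\,.
\ee
So the polynomial is positive and $\tr\,{\bf B}<0$. This completes the proof that both stability coefficients have positive real part for every $d\ge3$.

\end{document}
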